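\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\begin{document}
\title{A sharp lower bound on the production of longitudinal
vector quanta in nonabelian theories.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower bound on the tree amplitude for producing two
longitudinal vector quanta from two transverse ones, valid for every
compact gauge group, Higgs sector and mass spectrum, and optimal in the
massless limit. It excludes perturbative decoupling in all these models
unless the massive fields are Abelian, and so disproves the decoupling
claimed for the Higgs-Kibble model. Under a growth condition it extends
to exchanged particles of any spin.
\end{abstract}

\section{Introduction.}

A massive vector particle has one polarization more than a massless one.
For an Abelian field coupled to a conserved current this difference
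disappears together with the mass, because the amplitudes for emitting
longitudinal quanta tend to zero.

For the Yang-Mills field with a mass term added by hand, the longitudinal
quanta leave a finite trace already at one loop \cite{SF,vDV}. For the
$SU(2)$ Higgs-Kibble model two opposite answers were given. Ferrari
\cite{RF} argued that these quanta survive as massless scalars. Slavnov
\cite{AS} inferred from the optical theorem that every amplitude between a
state without longitudinal quanta and a state containing them vanishes in
the limit.

The first answer is the one implied by the equivalence theorem
\cite{CLT,CG}; see also \cite{SVVZ}. That theorem expresses longitudinal
amplitudes through the couplings of the Goldstone bosons, which are known
for a general model \cite{CLT,OS,LY}. Recently Trott \cite{TT} constructed
all four-particle tree amplitudes of massive particles of spin at most one.
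These results allow one to test any given model. However, the Goldstone
couplings depend on the mass ratios and on the scalar sector, and some of
them can be tuned to zero. One may therefore ask whether decoupling occurs
in some other nonabelian model and, if not, how closely it can be
approached. We have not found a solution of this problem in the
literature.

In this paper we solve it at the leading order of perturbation theory. In
Section 2 we bound a sum of production amplitudes from below in terms of
the structure constants alone. The inequality holds at finite masses, does
not rely on the equivalence theorem, and has the best possible constant.
In Section 3 we find the optimal constant for renormalizable models with a
simple gauge group and light scalars. The claim of \cite{AS} is false, but
among such $SU(2)$ models the Higgs-Kibble model has the smallest limiting
cross section for our process. In Section 4 we allow arbitrary cubic
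vertices and exchanged particles of any spin.

\section{Production of two longitudinal quanta in a gauge model with an
arbitrary Higgs sector.}

Consider a Yang-Mills field with a compact gauge group, minimally coupled
to scalars with a positive two-derivative kinetic term and an arbitrary
invariant potential. The group may act on the scalars linearly or
nonlinearly, and fermions may be present. In the unitary gauge
\begin{equation}
\mathcal{L}=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}
+\tfrac12m_a^2A^a_\mu A^{a\mu}
+\tfrac12(\partial\sigma_r)^2-\tfrac12M_r^2\sigma_r^2
+\tfrac12\lambda^r_{ab}\sigma_rA^a_\mu A^{b\mu}+\dots,
\label{lag}
\end{equation}
where $M_r^2\ge0$ and the $\lambda^r_{ab}$ are real. The gauge couplings
are included in the totally antisymmetric structure constants $f_{abc}$.
The omitted terms contain at least two scalar or fermion fields, so they do
not enter tree graphs with four external vectors. The fields $\sigma_r$ may
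be absent altogether.

There are $n$ vector fields, of which $n_L$ are massive. The indices
$a,b,c$ run over all of them and $i,j,l$ over the massive ones. For the
massless ones we use the Feynman gauge. Invariance of the mass term under
the unbroken subgroup means that
\begin{equation}
f_{abc}(m_b^2-m_c^2)=0\quad\mbox{if}\quad m_a=0.
\label{inv}
\end{equation}

The massless limit is taken at fixed gauge couplings, energy and angle,
with no restriction on the mass ratios. Decoupling in perturbation theory
requires, first of all, that the tree amplitudes vanish in this limit. We
consider only these, so no renormalization or infrared regularization is
needed.

Let $\M_{ab\to ij}$ be the amplitude for transverse quanta $a,b$ of
opposite helicities to produce longitudinal quanta $i,j$, at total energy
$2E$ in the centre of mass frame. With
$\mathbf{d}(\alpha)=(\sin\alpha,\cos\alpha,0)$ the momenta and
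polarizations are
\begin{equation}
\begin{gathered}
p_{1,2}=(E_{1,2},\pm p\,\mathbf{d}(\alpha)),\qquad
p_{3,4}=(E_{3,4},\pm k\,\mathbf{d}(\alpha')),\\
e_1=-e_2=\epsilon=(\tau+i\nu)/\sqrt2,\\
\tau=(0,\cos\alpha,-\sin\alpha,0),\qquad \nu=(0,0,0,1),\\
e_3=(k,E_3\mathbf{d}(\alpha'))/m_i,\qquad
e_4=(k,-E_4\mathbf{d}(\alpha'))/m_j .
\end{gathered}
\label{kin}
\end{equation}
The scattering angle is $\theta=\alpha'-\alpha$. We put $q=p_1-p_3$,
$t=q^2$ and $u=(p_1-p_4)^2$. Let $m$ be the largest vector mass, and define
\begin{gather}
W=\sum_{a,i}\M_{aa\to ii},\qquad
\beta^2=1-\frac{m^2}{E^2},\qquad
\Phi=\frac{\sin^2\theta}{1-\beta^4\cos^2\theta},
\label{W}\\
K=\frac14\sum_{i,j,l}f_{ijl}^2+\sum_{a:\,m_a=0}\ \sum_{i,j}f_{aij}^2 .
\label{K}
\end{gather}
The number $K$ depends only on the gauge algebra with its couplings and on
the unbroken subalgebra. The factor $\Phi$ tends to $1$ as $m/E\to0$.

Our main result is the following. \emph{In every model (\ref{lag}), for all
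$E>m$ and $0<\theta<\pi$,}
\begin{equation}
W\ \ge\ 2K\,\Phi .
\label{main}
\end{equation}
\emph{For every gauge group and unbroken subgroup there is a model in which
$W\to2K$ as $m/E\to0$.}

We first compute the amplitude. Since
$\epsilon^2=\epsilon\cdot p_1=\epsilon\cdot p_2=0$, every cubic vertex
joining the two incoming lines vanishes, and there are no $s$-channel
graphs. The exchange of a vector $c$ in the $t$-channel gives
\begin{equation}
f_{aic}f_{bjc}\,
\frac{J\cdot J'-(q\cdot J)(q\cdot J')/m_c^2}{m_c^2-t},
\label{exch}
\end{equation}
where
\begin{equation}
J=(e_1\cdot e_3)(p_1+p_3)-2(e_1\cdot p_3)e_3-2(e_3\cdot p_1)e_1
\label{J}
\end{equation}
and $J'$ is obtained by the substitution $1\to2$, $3\to4$. Put
$N=(1,0,0,0)$ and $\eta=-\sin\theta/\sqrt2$. Then
$\epsilon\cdot p_3=k\eta$, $\epsilon\cdot e_3=E_3\eta/m_i$ and
$km_ie_3=E_3p_3-m_i^2N$. These relations and their analogues for the fourth
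particle give
\begin{equation}
\begin{aligned}
J&=\frac{\eta}{m_i}(E_3q+2m_i^2N)-2(e_3\cdot p_1)\epsilon,\\
J'&=\frac{\eta}{m_j}(-E_4q+2m_j^2N)+2(e_4\cdot p_2)\epsilon,\\
2km_i\,e_3\cdot p_1&=E_3(m_a^2+m_i^2-t)-2m_i^2E_1,\\
2km_j\,e_4\cdot p_2&=E_4(m_b^2+m_j^2-t)-2m_j^2E_2 .
\end{aligned}
\label{cur}
\end{equation}
Write $\Delta=m_a^2-m_i^2$ and $\Delta'=m_b^2-m_j^2$. Using
$\epsilon\cdot q=-k\eta$ and $q\cdot N=E_1-E_3=E_4-E_2$, we obtain
\begin{equation}
\begin{gathered}
J\cdot J'=\frac{\eta^2}{m_im_j}
\left[E_3E_4(t-\Delta-\Delta')+4m_i^2m_j^2\right],\\
q\cdot J=\eta E_3\Delta/m_i,\qquad q\cdot J'=-\eta E_4\Delta'/m_j .
\end{gathered}
\end{equation}
The numerator in (\ref{exch}) is therefore
\begin{equation}
\frac{\eta^2}{m_im_j}\left[
E_3E_4\frac{(m_c^2-\Delta)(m_c^2-\Delta')}{m_c^2}
+4m_i^2m_j^2-E_3E_4(m_c^2-t)\right].
\label{num}
\end{equation}
If $m_c=0$ and the colour factor is nonzero, then $\Delta=\Delta'=0$ by
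(\ref{inv}). The numerator is then $J\cdot J'$, which equals (\ref{num})
without its first term.

The quartic vertex contributes
$(f_{aic}f_{bjc}+f_{ajc}f_{bic})\eta^2E_3E_4/(m_im_j)$. It cancels the last
term of (\ref{num}) and the corresponding $u$-channel term. The exchange of
$\sigma_r$ in the $t$-channel gives
$\lambda^r_{ai}\lambda^r_{bj}(e_1\cdot e_3)(e_2\cdot e_4)/(M_r^2-t)$. The
complete tree amplitude is thus
\begin{equation}
\begin{split}
\M_{ab\to ij}=2\sin^2\theta\Bigg[
&\sum_c\frac{E_3E_4Q^a_{ic}Q^b_{jc}+m_im_jf_{aic}f_{bjc}}{m_c^2-t}\\
&+\sum_r\frac{E_3E_4Y^a_{ir}Y^b_{jr}}{M_r^2-t}
+(i\leftrightarrow j,\ t\to u)\Bigg],
\end{split}
\label{amp}
\end{equation}
where $Q^a_{ic}=0$ for $m_c=0$, and
\begin{equation}
Q^a_{ij}=f_{aij}\kappa^a_{ij},\qquad
\kappa^a_{ij}=\frac{m_i^2+m_j^2-m_a^2}{2m_im_j},\qquad
Y^a_{ir}=\frac{\lambda^r_{ai}}{2m_i}.
\label{Q}
\end{equation}
The coefficients $Q$ and $Y$ are the known Goldstone couplings
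\cite{CLT,OS}, and (\ref{amp}) is one helicity component of the amplitudes
studied in \cite{LY,TT}. As a check, for $\gamma\gamma\to W_LW_L$ it gives
the familiar expression
$2e^2(2-\beta^2)\sin^2\theta/(1-\beta^2\cos^2\theta)$, where $\beta$ is the
velocity of the $W$ boson.

The advantage of this form is that for $a=b$, $i=j$ all its terms have the
same sign. In that case all four energies equal $E$, both $t$ and $u$ are
negative, and
\begin{equation}
\M_{aa\to ii}=\sin^2\theta\sum_XR^{ai}_XD^{ai}_X,\qquad
D^{ai}_X=\frac1{M_X^2-t}+\frac1{M_X^2-u}.
\label{poles}
\end{equation}
Here $X$ runs over the exchanged particles. The residues satisfy
\begin{equation}
R^{ai}_X\ge0,\qquad R^{ai}_j\ge2E^2h_{aij},\qquad h_{aij}=h_{aji}\ge0,
\label{res}
\end{equation}
with $h_{aij}=(Q^a_{ij})^2$.

We now add the contribution in which $i$ is produced and $j$ is exchanged
to the one in which their roles are reversed. With $k_i^2=E^2-m_i^2$, the
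two denominators in $D^{ai}_j$ are $m_j^2+p^2+k_i^2\mp2pk_i\cos\theta$. The
inequality $x^{-1}+y^{-1}\ge4/(x+y)$, applied to each sign separately,
gives
\begin{equation}
D^{ai}_j+D^{aj}_i\ge\frac{4}{(E^2+p^2)(1-\rho^2\cos^2\theta)},\qquad
\rho=\frac{p(k_i+k_j)}{E^2+p^2}.
\end{equation}
The momenta $p,k_i,k_j$ lie between $\beta E$ and $E$, so
$\beta^2\le\rho\le1$ and $E^2+p^2\le2E^2$. Hence (\ref{poles}) and
(\ref{res}) imply
\begin{equation}
W\ge E^2\sin^2\theta\sum_{a,i,j}h_{aij}(D^{ai}_j+D^{aj}_i)
\ge2\Phi\sum_{a,i,j}h_{aij}.
\label{step}
\end{equation}

It remains to eliminate the masses. If three masses are the sides of a
triangle, the corresponding numbers $\kappa$ are the cosines of its angles.
One of them may vanish, but all three cannot. For arbitrary positive
$x=m_i^2$, $y=m_j^2$, $z=m_l^2$, expanding the squares gives
\begin{equation}
(\kappa^i_{jl})^2+(\kappa^j_{li})^2+(\kappa^l_{ij})^2
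=\frac34+\frac{S}{4xyz},
\label{cos}
\end{equation}
where $S=x(x-y)(x-z)+y(y-z)(y-x)+z(z-x)(z-y)$. By Schur's classical
inequality $S\ge0$, with equality only for $x=y=z$. Indeed, for
$x\ge y\ge z$ one has $S=(x-y)^2(x+y-z)+z(x-z)(y-z)$.

Since $f_{ijl}^2$ is totally symmetric, the terms with a massive index $a$
contribute at least $\frac14\sum f_{ijl}^2$ to $\sum(Q^a_{ij})^2$. For a
massless $a$, equation (\ref{inv}) gives $Q^a_{ij}=f_{aij}$. Therefore
\begin{equation}
\sum_{a,i,j}(Q^a_{ij})^2\ge K,
\label{QK}
\end{equation}
which together with (\ref{step}) proves (\ref{main}).

To see that the constant is optimal, take the model with no fields
$\sigma_r$ and with all nonzero masses equal. This is a gauged sigma model
on the coset space, and (\ref{inv}) holds because the massless directions
form a subalgebra. Then (\ref{QK}) is an equality. As $m/E\to0$ we have
$E^2\sin^2\theta\,D^{ai}_c\to1$, so (\ref{amp}) gives $W\to2K$.

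By the Cauchy-Schwarz inequality, (\ref{main}) also bounds the
probabilities:
\begin{equation}
\sum_{a,i}|\M_{aa\to ii}|^2\ge\frac{4K^2\Phi^2}{n\,n_L}.
\end{equation}
Decoupling thus requires $K=0$. By (\ref{inv}) and (\ref{K}) this means
that $f_{iab}=0$ for every massive $i$. Conversely, such fields can be
given Proca masses and coupled to conserved currents, and they then behave
as in massive electrodynamics. We conclude that \emph{a mass generating
sector for which all longitudinal quanta decouple exists if and only if all
massive generators lie in the centre of the gauge algebra.}

\section{Renormalizable models and the extremal property of the
Higgs-Kibble model.}

In the Higgs-Kibble model $f_{abc}=g\varepsilon_{abc}$, $m_a=m$ and
$\lambda_{ab}=gm\delta_{ab}$. For any mass of the Higgs boson, (\ref{amp})
gives
\begin{equation}
\M_{11\to22}=\frac{g^2}{2}(E^2+4m^2)\sin^2\theta
\left[\frac1{m^2-t}+\frac1{m^2-u}\right]\ \longrightarrow\ \frac{g^2}{2}.
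\label{counter}
\end{equation}
This is a direct counterexample to the claim of \cite{AS}. When the Higgs
mass also tends to zero,
\begin{equation}
\begin{gathered}
\M_{ab\to ij}\to\frac{g^2}{2}\left[\delta_{ab}\delta_{ij}
+\cos\theta\,(\delta_{ai}\delta_{bj}-\delta_{aj}\delta_{bi})\right],\\
\sum_{a,b,i,j}|\M_{ab\to ij}|^2\to g^4\left(\frac94+3\cos^2\theta\right).
\end{gathered}
\label{HK}
\end{equation}
The argument of \cite{AS} assumes that the limiting theory is unitary in
the space of transverse quanta and one real scalar. But the Lorentz gauge
Lagrangian at zero vacuum value contains the whole complex doublet. Its
unitarity sum includes three more scalars, which take the place of the
longitudinal quanta, as explained in \cite{RF}.

Now let the gauge algebra be simple, and let the scalars belong to any
fixed finite dimensional real representation with antisymmetric generators,
$[T_a,T_b]=f_{abc}T_c$. Define $C_A$ by $f_{acd}f_{bcd}=C_A\delta_{ab}$.
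Let $C_0$ be the smallest value of the Casimir operator $C=-T_aT_a$ in a
nontrivial irreducible representation. We shall show that \emph{when all
vector and scalar masses tend to zero, with arbitrary ratios and a fixed
unbroken subgroup,}
\begin{gather}
\liminf W\ge2n_LC_0,
\label{ren1}\\
\liminf\sum_{a,b,i,j}|\M_{ab\to ij}|^2\ge
\frac{4n_L}{n}C_0^2+C_AK\cos^2\theta .
\label{ren2}
\end{gather}
\emph{For complete breaking, (\ref{ren1}) is attained for every simple
algebra. Among all such $SU(2)$ models with massive vectors, the
Higgs-Kibble model minimizes the left side of (\ref{ren2}) at every angle.}

Let $v$ be the vacuum value of the scalar field. The vectors
$\chi_i=T_iv/m_i$ and the directions $s_r$ of the fields $\sigma_r$ form an
orthonormal basis. The tensor $Z_{cab}=\langle T_cv,T_aT_bv\rangle$
satisfies $Z_{cab}-Z_{cba}=f_{abc}m_c^2$ and $Z_{cab}=-Z_{bac}$. The unique
solution of these equations is
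$2Z_{cab}=f_{abc}(m_b^2+m_c^2-m_a^2)$. The kinetic term gives
$\lambda^r_{ab}=-\langle s_r,\{T_a,T_b\}v\rangle$, which equals
$-2\langle s_r,T_aT_bv\rangle$ because $s_r$ is orthogonal to every $T_cv$.
We recover the standard relation \cite{OS}
\begin{equation}
T_a\chi_i=\sum_jQ^a_{ij}\chi_j-\sum_rY^a_{ir}s_r .
\end{equation}
In particular $Q$ and $Y$ stay bounded whatever the mass ratios are. So
(\ref{amp}) becomes
\begin{equation}
\begin{split}
\M_{ab\to ij}&=(1+\cos\theta)\langle T_a\chi_i,T_b\chi_j\rangle
+(1-\cos\theta)\langle T_a\chi_j,T_b\chi_i\rangle+o(1)\\
&=-\langle\chi_i,\{T_a,T_b\}\chi_j\rangle
+\cos\theta\,f_{abc}Q^c_{ij}+o(1).
\end{split}
\label{lim}
\end{equation}
Hence $W=2\sum_i\langle\chi_i,C\chi_i\rangle+o(1)$. Each $\chi_i$ is
orthogonal to all singlets, and (\ref{ren1}) follows.

To attain it, take a real irreducible representation of dimension $d$ with
$C=C_0$. Let $\varphi$ be a $d\times d$ matrix whose columns transform in
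this representation, with a potential proportional to
$\mathrm{tr}(\varphi^T\varphi-\mu^2)^2$ and with $v=\mu\mathbf{1}$. All
vectors are then massive, and $C=C_0$ on the whole scalar space.

The two terms in the last line of (\ref{lim}) are respectively symmetric
and antisymmetric in $a,b$, so they do not interfere in the sum of squares.
By the Cauchy-Schwarz inequality applied to the entries with $a=b$, $i=j$,
the first contributes at least $(2n_LC_0)^2/(nn_L)$. The second contributes
$C_A\cos^2\theta\sum(Q^c_{ij})^2$, and (\ref{QK}) gives (\ref{ren2}).

For completely broken $SU(2)$ we have $C_0=3g^2/4$, $C_A=2g^2$ and
$K=3g^2/2$, so the right side of (\ref{ren2}) coincides with (\ref{HK}). If
a $U(1)$ subgroup is unbroken, then $v$ and the $\chi_i$ belong to
representations of integer isospin, and $C_0$ may be replaced by $2g^2$.
With $n_L=2$ and $K=2g^2$ we get the larger bound
$g^4(32/3+4\cos^2\theta)$. This proves the extremal property.

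\section{The bound in the presence of particles of arbitrary spin and
nonminimal vertices.}

One might try to evade (\ref{main}) by adding anomalous cubic vertices or a
tower of particles of higher spin. To treat this case we give up the
Lagrangian (\ref{lag}) and use a dispersion relation, following the method
of positivity bounds \cite{AA,dR,BH}. Unlike those works, which bound low
energy coefficients, we apply it to an inelastic amplitude at a physical
energy and angle.

Choose any $n$ real vector fields with masses $0<m_a\le m<E$. All colour
indices, including those in $W$, now run over this set. Other particles may
be present in any number. Angular momentum conservation makes
$\M_{aa\to ii}$ proportional to $\sin^2\theta$. We make two assumptions
about $F=\M_{aa\to ii}/\sin^2\theta$ as a function of $\cos\theta$ at the
given energy.

(A) $F$ is meromorphic. Its poles are simple and come from the $t$- and
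$u$-channel exchange of massive particles of positive norm, with Hermitian,
Lorentz invariant, polynomial cubic vertices.

(B) $F\to0$ uniformly on a sequence of circles centred at the origin whose
radii tend to infinity.

Condition (B) says that the amplitude grows more slowly than $t^2$. By
(\ref{amp}), both conditions hold in the models (\ref{lag}) without
massless bosons. Some growth condition is necessary, because a contact
vertex $(F^a_{\mu\nu}A^{i\nu})^2$ with fixed $a\ne i$ shifts $F$ by a
constant of either sign.

Write the on-shell vertex of three vectors $a,i,j$, with polarizations
$e_1,e_3,w$, as $iV$. Let $-2g_{aij}$ be the coefficient of
$(e_3\cdot p_1)(e_1\cdot w)$ in $iV$. Thus $g_{aij}$ is the charge with
which $i$ couples to the current of transversely polarized $a$ and $j$. Let
$\gamma_{aij}$ be the minimum of $|g_{aij}|$ over permutations of the
indices. For the Yang-Mills vertex (\ref{J}) one has
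$\gamma_{aij}=|f_{aij}|$. We shall prove that \emph{conditions (A) and (B)
imply}
\begin{equation}
W\ \ge\ \frac12\,\beta^2\,\Phi\sum_{a,i,j}\gamma_{aij}^2 .
\label{gen}
\end{equation}
Neither gauge invariance nor parity conservation is assumed.

The function $F$ is even, since the final particles are identical. By (B)
and Cauchy's theorem it is the sum of its pole terms, so the expansion
(\ref{poles}) holds. We have to establish (\ref{res}).

Consider a particle $X$ of mass $M$. The amplitude depends only on
$\alpha'-\alpha$, so we may reach the pole $t=M^2$ by taking $\alpha=i\xi$
and $\alpha'=i\xi'$ in (\ref{kin}), with real $\xi,\xi'$ given by
\begin{equation}
k\sinh\xi'=\frac{m_a^2-m_i^2-M^2}{2M},\qquad p\sinh\xi=k\sinh\xi'+M .
\label{xi}
\end{equation}
Then $p\cosh\xi=k\cosh\xi'$. Denoting this number by $y$, we have
\begin{equation}
q=(0,iM,0,0),\qquad \sin^2\theta=-\frac{M^2y^2}{p^2k^2}.
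\label{sin}
\end{equation}
Let $iV$ be the vertex joining $a$, $i$ and $X$, with incoming momenta. The
pole term of the amplitude is
\begin{equation}
\frac1{M^2-t}\sum_wV(p_1,e_1;-p_3,e_3;w)\,V(p_2,e_2;-p_4,e_4;w).
\label{fact}
\end{equation}
Here $w$ runs over an orthonormal basis of symmetric traceless tensors
transverse to $q$, of rank equal to the spin of $X$. The vectors
$(i,0,0,0)$, $(0,0,1,0)$ and $\nu$ are orthogonal to $q$ and to each other,
and each has square $-1$. We choose the tensors $w$ to be real combinations
of their products.

Introduce the antilinear map $\Theta x=\Lambda x^*$, where
$\Lambda=\mathrm{diag}(-1,-1,1,1)$. It plays the same role as the
reflection in Osterwalder-Schrader positivity. From (\ref{kin}),
\begin{equation}
\Theta p_1=-p_2,\quad \Theta p_3=-p_4,\quad \Theta e_1=e_2,\quad
\Theta e_3=-e_4,\quad \Theta w=w .
\end{equation}
Hermiticity means that conjugating $V$ is the same as conjugating its
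arguments and reversing the momenta. Being a Lorentz invariant polynomial,
$V$ is invariant under all complex Lorentz transformations of determinant
one, and in particular under $\Lambda$. Therefore
\begin{equation}
V(p_1,e_1;-p_3,e_3;w)^*=-V(p_2,e_2;-p_4,e_4;w).
\end{equation}
Suppressing the momenta, the sum in (\ref{fact}) is thus
$-\sum_w|V(\epsilon,e_3,w)|^2$.

The same reasoning applies with $\epsilon$ replaced by
$(\tau-i\nu)/\sqrt2$. This replacement does not change the amplitude, since
it amounts to a rotation through $\pi$ about the third axis followed by the
interchange of the identical particles in each pair. Averaging the two
expressions and dividing by $\sin^2\theta$ from (\ref{sin}), we may take
\begin{equation}
R^{ai}_X=\frac{p^2k^2}{2M^2y^2}\sum_w
\left(|V(\tau,e_3,w)|^2+|V(\nu,e_3,w)|^2\right)\ge0 .
\label{R}
\end{equation}
So particles of all spins contribute with the same sign.

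Now let $X$ be the vector $j$, and keep only the term $V(\nu,e_3,\nu)$ in
(\ref{R}). The vector $\nu$ is orthogonal to the momenta and to $e_3$.
Hence the only surviving structure built from scalar products is
$(e_3\cdot p_1)(e_1\cdot w)$. There are only two independent momenta, so a
structure with the Levi-Civita tensor either contains $\nu$ twice in that
tensor or contains the product of $\nu$ with a momentum. In both cases it
vanishes. Thus $|V(\nu,e_3,\nu)|=2|g_{aij}\,e_3\cdot p_1|$.

Put $\kappa=\kappa^a_{ij}$. At $t=m_j^2$, equations (\ref{cur}) and
(\ref{xi}) give $e_3\cdot p_1=-Em_j\kappa/k$ and
$y^2=k^2+m_i^2\kappa^2\le E^2\max(1,\kappa^2)$. Consequently
\begin{equation}
R^{ai}_j\ge\frac{2p^2E^2g_{aij}^2\kappa^2}{k^2+m_i^2\kappa^2}
\ge2E^2\beta^2\gamma_{aij}^2\min(\kappa^2,1).
\end{equation}
This is (\ref{res}) with
$h_{aij}=\beta^2\gamma_{aij}^2\min((\kappa^a_{ij})^2,1)$. For any three
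masses the sum of the three numbers $\min(\kappa^2,1)$ is at least $3/4$:
either one of them equals $1$, or (\ref{cos}) applies. Since $\gamma$ is
totally symmetric, $\sum h_{aij}\ge\frac14\beta^2\sum\gamma_{aij}^2$, and
(\ref{step}) gives (\ref{gen}). The constant $1/2$ is optimal, because it
is reached in the massless limit of the Yang-Mills field with equal masses.

\section{Conclusion.}

We have determined how small the colour-summed amplitude $W$ for producing
longitudinal pairs can be in the massless limit. Over all Higgs sectors and
mass spectra its minimum is $2K$, which vanishes only when the massive
generators are central. For a completely broken simple group the minimum is
$nC_A/2$. It rises to $2nC_0$ in renormalizable models with light scalars,
and for $SU(2)$ the latter value is attained by the Higgs-Kibble model.
Under conditions (A) and (B), no additional particles can bring the limit
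below $\frac12\sum\gamma_{aij}^2$, where the $\gamma_{aij}$ are fixed by
the charges of the vectors themselves.

These statements concern tree amplitudes, which is sufficient to exclude
decoupling order by order in perturbation theory. In nonrenormalizable
models they describe the physical amplitude only below the strong coupling
scale. They do not address the proposal that the longitudinal modes
decouple nonperturbatively above that scale \cite{VK,RF,AH}.

\end{document}
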